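\documentclass[11pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\real}{\mathbb{R}}
\newcommand{\ddF}{d_{\mathrm{dF}}}
\newcommand{\bead}[1]{\langle #1\rangle}
\DeclareMathOperator{\comb}{comb}
\DeclareMathOperator{\TV}{TV}

\title{Fr\'echet Distance of Trajectory Streams:\\ Constant Approximation Needs Polynomial Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A trajectory stream can be simplified under the Fr\'echet distance with constant working storage. We show that measuring its Fr\'echet distance to another curve is far harder, even when that curve is known in advance. Let $\sigma$ be a curve with $m$ vertices that can be preprocessed and read at no cost, and let $\tau$ be a curve with $n$ vertices that arrives in a stream.

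For every integer $k\ge1$, any randomized one-pass algorithm that approximates $d_F(\tau,\sigma)$ within a factor less than $2k+1$ needs $\Omega(m^{1/k}/k^4)$ bits. With $p$ passes, it needs $\Omega(m^{1/(k+1)}/(pk^4))$ bits. These bounds are unconditional, and they hold on the real line with $n=m$. Thus, every constant factor requires polynomial storage. With polylogarithmic storage and polylogarithmically many passes, the factor is $\Omega(\log m/\log\log m)$.

We also give a deterministic one-pass $(2^k-1)$-approximation in $\real^d$ that uses $O(k(n+m)^{1/k})$ words. For $n=m$, the optimal exponent of the storage is therefore $1$ for factors in $[1,3)$ and $1/2$ for factors in $[3,5)$. It tends to zero as the factor grows, but it is never zero. All of these results hold for the discrete Fr\'echet distance too.
\end{abstract}

\section{Introduction}

Many tracked objects are meant to follow a plan. A bus has its line, a survey drone has its flight path, and a machine tool repeats a programmed motion. The plan is known beforehand, so it can be kept in read-only memory and indexed at leisure. The actual trajectory is produced one vertex at a time by a sensor with a small buffer. We ask how large this buffer must be for the sensor to estimate how far the object has strayed from the plan.

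Cheng, Huang and Jiang~\cite{CHJ} showed that a buffer of constant size suffices to \emph{simplify} a trajectory stream under the Fr\'echet distance. They asked whether other proximity problems on curves have efficient streaming algorithms. We study the most basic one, which is to approximate the distance itself.

A \emph{parameterization} of a polygonal curve is a continuous map from $[0,1]$ that traverses the curve from its first vertex to its last. It may pause, but it may not move backward. The \emph{Fr\'echet distance} $d_F(\tau,\sigma)$ is the minimum of $\max_t\|f(t)-g(t)\|$ over all parameterizations $f$ of $\tau$ and $g$ of $\sigma$. The \emph{discrete Fr\'echet distance} $\ddF(\tau,\sigma)$ is defined in the same way, except that only vertices are visited: each step advances one curve or both to the next vertex. Both distances obey the triangle inequality, and $d_F\le\ddF$.

In our problem, a curve $\sigma$ with $m$ vertices, called the \emph{route}, is fixed, and the $n$ vertices of a curve $\tau$ arrive in order. An algorithm has \emph{ratio} $\alpha$ if, for every $\tau$, it returns with probability at least $2/3$ a value between $d_F(\tau,\sigma)$ and $\alpha\cdot d_F(\tau,\sigma)$. The definition for $\ddF$ is the same. Our lower bounds count only the bits that are kept from one vertex of the stream to the next. Computation, random bits, the index of the current vertex, and all data that depend only on $\sigma$ are free. Our upper bounds count all writable memory, in words of a real RAM with square roots, for a constant dimension $d$.

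We write $[b]=\{1,\ldots,b\}$. For a curve or a string $w$, $|w|$ is its number of vertices or letters. The curve $\xi\circ\zeta$ consists of the vertices of $\xi$ followed by those of $\zeta$, and $\sigma[x,y]$ is the subcurve of $\sigma$ between the positions $x\le y$.

\subsection{Related works}

\noindent{\bf Curves in a stream.} Abam et al.~\cite{ABHZ} and Cheng et al.~\cite{CHJ} gave streaming algorithms for simplification. Driemel, Psarros and Schmidt~\cite{DPS} and Filtser and Filtser~\cite{FF} summarize a stream so that its discrete Fr\'echet distance to any short query curve can be estimated. These summaries are at least as large as the query, so they save nothing for a long route. For a known route, the dynamic program of Alt and Godau~\cite{AG} decides whether $d_F(\tau,\sigma)\le\delta$ in one pass with $O(m)$ words.

\vspace{5pt}

\noindent{\bf Sketching and communication.} Meintrup, Munteanu and Rohde~\cite{MMR} proved that a sketch of a curve needs linearly many bits to give any deterministic approximation, or a randomized approximation with ratio below $\sqrt2$. Communication lower bounds are also known for Fr\'echet distance oracles~\cite{DP} and for dynamic time warping~\cite{BCKWY}. In these results, one curve is compressed without knowledge of the other. They do not apply when the route is known. We are not aware of any earlier lower bound for the Fr\'echet distance in our setting.

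\vspace{5pt}

\noindent{\bf Asymmetric streaming.} For strings, our setting is the \emph{asymmetric streaming model} of Saks and Seshadhri~\cite{SS}. In this model, the edit distance can be approximated within $O(2^{k})$ using $\tilde O(kn^{1/k})$ space~\cite{FHRS}; see also~\cite{CJLZ}. Li and Zheng~\cite{LZ} proved a lower bound of $\Omega(1/\eps)$ for a $(1+\eps)$-approximation of the edit distance. That bound is constant when the ratio is constant.

\vspace{5pt}

\noindent{\bf Static approximation.} Under the Orthogonal Vectors Hypothesis, the Fr\'echet distance cannot be computed in strongly subquadratic time~\cite{Bri}; see~\cite{BOS} for ratios below 3. Strongly subquadratic algorithms are known with ratios $7+\eps$~\cite{CHZ}, $5+\eps$~\cite{LW}, and $3+\eps$~\cite{HO}. Huang, Wang and Zhang~\cite{HWZ} recently obtained, for every fixed $\eps>0$, a constant ratio in $O(n^{1+\eps})$ time, where $n\ge m$. Their ratio grows without bound as $\eps$ tends to zero. We prove that such growth is unavoidable when the resource is working storage.

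\subsection{Our results}

\noindent{\bf One pass.} For every $k\ge1$, a ratio less than $2k+1$ requires $\Omega(m^{1/k}/k^4)$ bits (Theorem~\ref{thm:one}). Both curves lie on the real line and have $m$ vertices, and their coordinates are integers between $0$ and $12k^2$. In particular, no algorithm with $m^{o(1)}$ storage has a constant ratio.

The usual reduction from two-party communication cannot give a polynomial bound for any ratio of 3 or more. Suppose that the stream is cut into $q$ pieces, one per player. Each player can announce the subcurve of $\sigma$ closest to their piece, together with its distance. These $O(q)$ words yield a 3-approximation (see Section~\ref{sec:alg}).

Instead, we move a single vertex of the stream in $k$ steps of length 2, and we hide each step at a different scale. The route has $k$ nested periodic parts. Each begins with a slow \emph{ramp} that lets a matching shift by many periods, and the right shift is revealed only at the end of that part. At scale $j$, the vertex is thus one of many look-alikes whose heights, above a common base, are $2j-1$ or $2j+1$. An algorithm that cannot remember them all does not notice the step from $2j-1$ to $2j+1$.

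\vspace{5pt}

\noindent{\bf Many passes.} With $p$ passes and $s$ bits, a ratio less than $2k+1$ requires $ps=\Omega(m^{1/(k+1)}/k^4)$ (Theorem~\ref{thm:many}). If $p$ and $s$ are polylogarithmic, the ratio is $\Omega(\log m/\log\log m)$ (Corollary~\ref{cor:polylog}).

\vspace{5pt}

\noindent{\bf Streaming approximation.} For every $k\ge1$, ratio $2^k-1$ can be achieved deterministically in one pass with $O(k(n+m)^{1/k})$ words (Theorem~\ref{thm:alg}). The algorithm adapts the method of~\cite{FHRS} from strings to curves. Its running time is polynomial for fixed $k$, but the degree grows with $k$. For a given distance threshold, the simplification algorithm of~\cite{CHJ} removes the dependence on $n$ (Corollary~\ref{cor:long}).

To compare the bounds, take $n=m$ and curves on the line with $O(\log m)$-bit integer coordinates. Let $\gamma(\alpha)$ be the infimum of all $\gamma$ such that ratio $\alpha$ is achievable in one pass with $O(m^\gamma)$ bits. For every $\alpha\ge1$, we obtain
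\[
\frac{1}{\lfloor(\alpha+1)/2\rfloor}\;\le\;\gamma(\alpha)\;\le\;\frac{1}{\lfloor\log_2(\alpha+1)\rfloor}.
\]
Hence $\gamma(\alpha)=1$ for $\alpha\in[1,3)$ and $\gamma(\alpha)=1/2$ for $\alpha\in[3,5)$. In both ranges the bounds match up to a factor $O(\log m)$. We do not determine $\gamma(\alpha)$ for $\alpha\ge5$.

\section{Lower bound for one pass}\label{sec:one}

A \emph{string} is a finite sequence of positive integers, called its \emph{letters}. We write concatenation by juxtaposition, and $w^q$ stands for $q$ copies of $w$. A string $w=(w_1,\ldots,w_l)$ defines the curve
\[
\comb(w)=(0,w_1,0,w_2,0,\ldots,0,w_l,0)
\]
in $\real$. The subcurve $(0,w_i,0)$ is its $i$-th \emph{tooth}.

An \emph{$(r,r')$-alignment} of two strings $u$ and $w$ is a sequence of index pairs $(i,j)$, strictly increasing in both coordinates, such that $|u_i-w_j|\le r$ for every pair, and every letter of either string that is in no pair is at most $r'$. We write $u\sim w$ if there is a $(1,1)$-alignment. If $u\sim w$ and $u'\sim w'$, then $uu'\sim ww'$.

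\subsection{Construction}

Fix integers $k,b\ge1$. Let $H_j=(j+1)(4k+2)$ for $j\ge0$. For every \emph{level} $j\in\{0,\ldots,k\}$ and every $v\in\{0,\ldots,2k+1\}$, we define a string $X_j(v)$ and a random string $Y_j(v)$. At level 0, both consist of the single letter $H_0+v$.

Let $j\ge1$. For a string $w$ of level $j-1$, the \emph{bead} $\bead{w}$ is $w$ followed by the letter $H_j$, which is the \emph{separator} of the bead. The \emph{plain bead} is
\[
B_j=\bead{X_{j-1}(2j)}.
\]
Let $B_j\wedge h$ be $B_j$ \emph{capped} at $h$, that is, with every letter $x$ replaced by $\min\{x,h\}$. The \emph{ramp} is
\[
R_j=(B_j\wedge1)^b\,(B_j\wedge2)^b\cdots(B_j\wedge H_j)^b.
\]
Define
\begin{align*}
X_j(v)&=R_j\;B_j^{\,b}\;\bead{X_{j-1}(v)}\;B_j^{\,b},\\
Y_j(v)&=R_j\;\bead{Z_1}\bead{Z_2}\cdots\bead{Z_b}\;B_j^{\,t},
\end{align*}
where $t$ and $Z_1,\ldots,Z_b$ are drawn as follows, with fresh randomness for each draw.
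\begin{itemize}
\item Draw $t$ uniformly from $[b]$, and draw $Z_t$ from $Y_{j-1}(v)$.
\item For each $i\ne t$, draw a uniform sign $z_i\in\{-1,+1\}$, and draw $Z_i$ from $Y_{j-1}(2j+z_i)$.
\end{itemize}
In both strings, the bead that depends on $v$ is followed by exactly $b$ beads. The choice of $H_j$ ensures that
\begin{equation}\label{eq:gap}
\text{every letter of a string of level $j-1$ is at most $H_j-(2k+1)$.}
\end{equation}
In particular, $B_j\wedge H_j=B_j$, so the ramp ends with $b$ plain beads.

The route will be $\comb(X_k(0))$. The stream will be $\comb(Y_k(1))$ or $\comb(Y_k(2k+1))$.

The length $\ell_j$ of $X_j(v)$ does not depend on $v$, and $|Y_j(v)|\le\ell_j$. By induction, the distribution of $|Y_j(v)|$ does not depend on $v$ either. We have $\ell_0=1$ and $\ell_j=(H_jb+2b+1)(\ell_{j-1}+1)$. Since $H_k+4\le16k^2$, it follows that $\ell_j+1\le16k^2b(\ell_{j-1}+1)$, and so
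\begin{equation}\label{eq:size}
\ell_k+1\le2(16k^2b)^k.
\end{equation}

\subsection{Analysis}

We first relate the distance between two combs to the alignments of their strings.

\begin{lemma}\label{lem:comb}
Let $u$ and $w$ be strings.
\begin{enumerate}[{\em (i)}]
\item If $u\sim w$, then $\ddF(\comb(u),\comb(w))\le1$.
\item If $d_F(\comb(u),\comb(w))\le r$, then $u$ and $w$ have an $(r,2r)$-alignment.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), traverse paired teeth together, and traverse an unpaired tooth while the other curve waits at a vertex $0$.

For (ii), let $f$ and $g$ be parameterizations of $\comb(u)$ and $\comb(w)$ with $|f-g|\le r$. Pair $i$ with $j$ if, at some time, $f$ is in tooth $i$, $g$ is in tooth $j$, and both exceed $r$.

The times at which $f$ is in tooth $i$ and exceeds $r$ form an interval $J_i$. During $J_i$ we have $g>0$, so $g$ stays in one tooth. Hence $i$ has at most one partner. If its partner is $j$, then $g$ is in tooth $j$ when $f$ reaches $u_i$, which gives $w_j\ge u_i-r$. By symmetry, $j$ has no other partner and $u_i\ge w_j-r$. As $f$ and $g$ visit the teeth in order, the pairs increase strictly in both coordinates. Finally, if $u_i>2r$, then $g>r$ when $f$ reaches $u_i$, so $i$ is paired. The same holds for the letters of $w$.
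\end{proof}

The ramp absorbs the random shift $t$ at a cost of 1.

\begin{lemma}\label{lem:near}
If $|v-v'|\le1$, then $Y\sim X_j(v)$ for every outcome $Y$ of $Y_j(v')$.
\end{lemma}
\begin{proof}
We use induction on $j$. The case $j=0$ is immediate. Let $j\ge1$.

We claim that $R_j\sim R_jB_j^{\,a}$ for $0\le a\le b$. Pair the $q$-th capped bead of $R_j$, letter by letter, with the $(q+a)$-th one of $R_jB_j^{\,a}$. Their caps are $\lceil q/b\rceil$ and $\min\{\lceil(q+a)/b\rceil,H_j\}$, which differ by at most 1. Only the first $a$ beads of the longer string are left unpaired, and their cap is 1. This proves the claim.

Now cut the two strings into five parts each:
\[
\begin{array}{rcccccc}
Y&=&R_j&\bead{Z_1}\cdots\bead{Z_{t-1}}&\bead{Z_t}&\bead{Z_{t+1}}\cdots\bead{Z_b}&B_j^{\,t},\\[3pt]
X_j(v)&=&R_jB_j^{\,b-t+1}&B_j^{\,t-1}&\bead{X_{j-1}(v)}&B_j^{\,b-t}&B_j^{\,t}.
\end{array}
\]
The claim covers the first parts. By induction, $Z_t\sim X_{j-1}(v)$, and $Z_i\sim X_{j-1}(2j)$ for $i\ne t$. This covers the three middle parts. The last parts are equal.
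\end{proof}

Away from the ramp, an alignment has no freedom, even at a much larger cost.

\begin{lemma}\label{lem:far}
Let $r<2k+1$. If $X_j(v)$ and some outcome of $Y_j(v')$ have an $(r,2r)$-alignment, then $|v-v'|\le r$.
\end{lemma}
\begin{proof}
We use induction on $j$. For $j=0$, both letters are at least $H_0>2r$, so they are paired.

Let $j\ge1$. Both strings end with at least $b+2$ uncapped beads. For $i\in[b+2]$, let $x_i$ and $y_i$ be the indices of the separators of the $i$-th last beads of the two strings. We show by induction on $i$ that $(x_i,y_i)$ is a pair.

Since $H_j>2r$, the index $x_i$ has a partner $y$. If $i=1$, then $y\le y_1$ because $y_1$ is the last index. If $i>1$, then $y<y_{i-1}$. By~\eqref{eq:gap}, the letters strictly between $y_i$ and $y_{i-1}$ are less than $H_j-r$, so again $y\le y_i$. In the same way, $y_i$ has a partner $x\le x_i$. If $x<x_i$, the order of the pairs $(x,y_i)$ and $(x_i,y)$ would give $y_i<y$. Hence $x=x_i$.

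The substrings that lie strictly between the $(b+2)$-th last and the $(b+1)$-th last separators are $X_{j-1}(v)$ and $Z_t$. The alignment therefore restricts to an $(r,2r)$-alignment of these two. As $Z_t$ is an outcome of $Y_{j-1}(v')$, the induction hypothesis gives $|v-v'|\le r$.
\end{proof}

It remains to show that a small memory cannot tell $Y_k(1)$ from $Y_k(2k+1)$. An \emph{$s$-bit automaton} $A$ has at most $2^s$ states, one of which is its start state. It reads a string letter by letter. The next state is an arbitrary function of the current state, the letter, and the number of letters read so far. The \emph{configuration} $A(w)$ consists of $|w|$ and the state after reading $w$.

Let $\TV$ denote total variation distance, and let $I(\cdot\,;\cdot)$ denote mutual information in nats. We use the chain rule and Pinsker's inequality~\cite{CT}. The latter implies that the joint distribution of two random variables $U$ and $V$ is within total variation distance $\sqrt{I(U;V)/2}$ of the product of their distributions. The base case of the next proof is the standard argument for the index problem (cf.~\cite{KNR}).

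\begin{lemma}\label{lem:hide}
For every $s$-bit automaton $A$,
\[
\TV\bigl(A(Y_k(1)),\,A(Y_k(2k+1))\bigr)\le k\sqrt{2s/b}.
\]
\end{lemma}
\begin{proof}
We prove that, for every $s$-bit automaton $A$ and all $1\le j\le h\le k$,
\begin{equation}\label{eq:step}
\TV\bigl(A(Y_h(2j-1)),\,A(Y_h(2j+1))\bigr)\le\sqrt{2s/b}.
\end{equation}
The lemma follows by taking $h=k$ and summing over $j\in[k]$. Fix $j$. We use induction on $h$.

Let $h=j$. Draw independent uniform signs $z=(z_1,\ldots,z_b)$, and draw each $Z_i$ independently from $Y_{j-1}(2j+z_i)$. Let $C=A(R_j\bead{Z_1}\cdots\bead{Z_b})$. The length recorded in $C$ is independent of $z$, because the distribution of $|Y_{j-1}(v)|$ does not depend on $v$. The state in $C$ takes at most $2^s$ values. Since the signs are independent,
\[
\sum_{i=1}^bI(z_i;C)\le I(z;C)\le s.
\]
Let $\eta_i$ be the total variation distance between the distributions of $C$ given $z_i=-1$ and given $z_i=+1$. The joint distribution of $z_i$ and $C$ is at distance exactly $\eta_i/2$ from the product distribution. So $\eta_i\le\sqrt{2I(z_i;C)}$.

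We can sample $Y_j(2j\pm1)$ by drawing $t$, conditioning the experiment above on $z_t=\pm1$, and appending $B_j^{\,t}$. The final configuration is a function of $t$ and $C$, and this function is the same for both signs. By concavity, the left side of~\eqref{eq:step} is at most $\frac1b\sum_{i}\eta_i\le\sqrt{2s/b}$.

Let $h>j$. Write $Y_h(v)=U\,Z_t\,V$. The distribution of $(U,V)$ does not depend on $v$, and given $(U,V)$, the string $Z_t$ is distributed as $Y_{h-1}(v)$. Fix $U$ and $V$. Running $A$ from the configuration $A(U)$ gives another $s$-bit automaton, to which the induction hypothesis applies. Reading $V$ afterward cannot increase the distance. Averaging over $(U,V)$ proves~\eqref{eq:step}.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:one}
Let $k\ge1$ and $m\ge4(16k^2)^k$ be integers. There is a route in $\real$ with $m$ vertices such that every randomized one-pass algorithm with ratio less than $2k+1$, for $d_F$ or for $\ddF$, uses $\Omega(m^{1/k}/k^4)$ bits on streams with $m$ vertices. The hidden constant is absolute, and all coordinates are integers in $[0,12k^2]$.
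\end{theorem}
\begin{proof}
Let $b=\lfloor(m/4)^{1/k}/(16k^2)\rfloor$. Then $b\ge1$, and so $b\ge m^{1/k}/(128k^2)$. By~\eqref{eq:size}, the combs of level $k$ have at most $m$ vertices. Pad each of them to exactly $m$ vertices by repeating its last vertex, which changes neither distance. The largest coordinate is $H_k\le12k^2$.

Let $\sigma=\comb(X_k(0))$. By Lemmas~\ref{lem:comb}(i) and~\ref{lem:near}, every outcome $\tau$ of $\comb(Y_k(1))$ satisfies $d_F(\tau,\sigma)\le\ddF(\tau,\sigma)\le1$. By Lemmas~\ref{lem:comb}(ii) and~\ref{lem:far}, every outcome $\tau$ of $\comb(Y_k(2k+1))$ satisfies $\ddF(\tau,\sigma)\ge d_F(\tau,\sigma)\ge2k+1$.

Take an algorithm with ratio less than $2k+1$ that uses $s$ bits. Say that it \emph{accepts} if its output is less than $2k+1$. Its acceptance probabilities on the two random streams differ by at least $1/3$, and we can fix its random bits so that this remains true. The algorithm is then an $s$-bit automaton, where reading a letter $x$ means reading the two vertices $x$ and $0$. The padding, and hence the output, is determined by the final configuration. Lemma~\ref{lem:hide} gives $k\sqrt{2s/b}\ge1/3$. Therefore, $s\ge b/(18k^2)=\Omega(m^{1/k}/k^4)$.
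\end{proof}

The bound does not rely on self-intersections or on repeated vertices. Give the $i$-th vertex of each curve a second coordinate $i\eta/m$ for a small $\eta>0$. This changes both distances by at most $\eta$. So the storage bound also holds for planar curves that are strictly monotone in one coordinate.

\section{Lower bound for many passes}\label{sec:many}

Now the algorithm may read the stream $p$ times, each time from beginning to end. Lemma~\ref{lem:hide} no longer applies directly, because one pass can learn the shifts and the next pass can inspect the hidden letter. We use more copies of the construction than the algorithm can remember shifts for.

\subsection{Construction}

For a string $w$ of level $k$, let $\bead{w}$ be $w$ followed by the separator $H_{k+1}$. Define
\[
X^*=H_{k+1}\,\bead{X_k(0)}^b,\qquad Y^*=H_{k+1}\,\bead{W_1}\bead{W_2}\cdots\bead{W_b},
\]
where $W_1,\ldots,W_b$ are independent. Under the distribution $P_0$, all of them are drawn from $Y_k(1)$. For $i\in[b]$, the distribution $P_i$ differs only in that $W_i$ is drawn from $Y_k(2k+1)$. The route is $\sigma=\comb(X^*)$ and the stream is $\tau=\comb(Y^*)$. By~\eqref{eq:size}, each has at most $(16k^2b)^{k+1}$ vertices. We pad them to a common size as before.

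\subsection{Analysis}

\begin{lemma}\label{lem:copies}
Under $P_0$, we always have $\ddF(\tau,\sigma)\le1$. Under $P_i$ with $i\in[b]$, we always have $d_F(\tau,\sigma)\ge2k+1$.
\end{lemma}
\begin{proof}
The first statement follows from Lemmas~\ref{lem:near} and~\ref{lem:comb}(i). For the second, suppose that $d_F(\tau,\sigma)=r<2k+1$, and take the alignment given by Lemma~\ref{lem:comb}(ii). Each string has $b+1$ letters equal to $H_{k+1}$. They must all be paired, and by~\eqref{eq:gap} they can only be paired with each other. So they are paired in order. The alignment thus restricts to $W_i$ and $X_k(0)$, which contradicts Lemma~\ref{lem:far}.
\end{proof}

Once the states between the passes are guessed, all passes can be run side by side in a single pass. This device is standard. We show that the correct guess says little about a typical copy $W_i$, so Lemma~\ref{lem:hide} can be applied to that copy.

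\begin{lemma}\label{lem:passes}
Suppose that a deterministic algorithm with $p$ passes and $s$ bits accepts with probability $\pi_i$ under $P_i$, for $0\le i\le b$. Then
\[
\frac1b\sum_{i=1}^b\pi_i\;\ge\;\frac34\Bigl(\pi_0-7k\sqrt{ps/b}\Bigr).
\]
\end{lemma}
\begin{proof}
Let $E=(E_1,\ldots,E_p)$ be the states at the ends of the passes. Acceptance is determined by $E$. For a tuple $e=(e_1,\ldots,e_p)$ of states, let $A_e$ be the $ps$-bit automaton that runs the $p$ passes side by side. It starts the first pass in the initial state of the algorithm, and it starts pass $q>1$ in $e_{q-1}$. By induction on $q$, we have $E=e$ if and only if these $p$ runs end the padded stream in the states $e$.

Fix $i\in[b]$ and let $U=(W_1,\ldots,W_{i-1})$. For a value $u$ of $U$ and a string $w$, let $c_{u,e}(w)$ be the configuration of $A_e$ just after $W_i$, when $U=u$ and $W_i=w$. Let $\mu_{u,e}$ and $\nu_{u,e}$ be the distributions of $c_{u,e}(Y_k(1))$ and $c_{u,e}(Y_k(2k+1))$. By Lemma~\ref{lem:hide},
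\begin{equation}\label{eq:munu}
\TV(\mu_{u,e},\nu_{u,e})\le\eta,\qquad\text{where }\eta=k\sqrt{2ps/b}.
\end{equation}

Let $C=c_{U,E}(W_i)$. Let $a(e,c)$ be the probability, over $W_{i+1},\ldots,W_b$, that the runs of $A_e$ end in the states $e$ when continued from the configuration $c$. The event $(U,E,C)=(u,e,c)$ is the intersection of three independent events: $U=u$; $c_{u,e}(W_i)=c$; and the runs continued from $c$ end in $e$. Therefore,
\begin{equation}\label{eq:factor}
\begin{aligned}
P_0[(U,E,C)=(u,e,c)]&=P_0[U=u]\cdot\mu_{u,e}(c)\cdot a(e,c),\\
P_i[(U,E,C)=(u,e,c)]&=P_0[U=u]\cdot\nu_{u,e}(c)\cdot a(e,c).
\end{aligned}
\end{equation}
Call $(u,e,c)$ \emph{bad} if $\nu_{u,e}(c)<\frac34\mu_{u,e}(c)$, and let $\beta_i$ be the probability under $P_0$ that $(U,E,C)$ is bad. Summing~\eqref{eq:factor} over the accepting triples that are not bad gives
\[
\pi_i\ge\tfrac34(\pi_0-\beta_i).
\]

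We bound $\beta_i$. For fixed $u$ and $e$, \eqref{eq:munu} implies that the bad values of $c$ have measure at most $4\eta$ under $\mu_{u,e}$. If $W_i$ were independent of $(U,E)$, the triple $(U,E,c_{U,E}(W_i))$ would thus be bad with probability at most $4\eta$. Let $I_i=I(W_i;U,E)$, computed under $P_0$. By Pinsker's inequality, $\beta_i\le4\eta+\sqrt{I_i/2}$. Since the copies are independent, the chain rule gives
\[
\sum_{i=1}^bI_i=\sum_{i=1}^bI(W_i;E\mid W_1,\ldots,W_{i-1})=I(W_1,\ldots,W_b;E)\le ps.
\]
By concavity, $\frac1b\sum_i\beta_i\le4k\sqrt{2ps/b}+\sqrt{ps/(2b)}\le7k\sqrt{ps/b}$.
\end{proof}

\begin{theorem}\label{thm:many}
Let $k\ge1$ and $m\ge(16k^2)^{k+1}$ be integers. There is a route in $\real$ with $m$ vertices for which the following holds. If a randomized algorithm with $p$ passes and $s$ bits has ratio less than $2k+1$, for $d_F$ or for $\ddF$, on streams with $m$ vertices, then $ps=\Omega(m^{1/(k+1)}/k^4)$. The hidden constant is absolute.
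\end{theorem}
\begin{proof}
Let $b=\lfloor m^{1/(k+1)}/(16k^2)\rfloor\ge m^{1/(k+1)}/(32k^2)$. Say that the algorithm accepts if its output is less than $2k+1$. By Lemma~\ref{lem:copies}, it accepts with probability at least $2/3$ under $P_0$ and at most $1/3$ under every other $P_i$. Apply Lemma~\ref{lem:passes} to each choice of the random bits, and take the average. This gives $\frac13\ge\frac34\bigl(\frac23-7k\sqrt{ps/b}\bigr)$. Hence $ps\ge b/(1000k^2)$.
\end{proof}

\begin{corollary}\label{cor:polylog}
An algorithm that uses $(\log m)^{O(1)}$ passes and $(\log m)^{O(1)}$ bits has ratio $\Omega(\log m/\log\log m)$.
\end{corollary}
\begin{proof}
Suppose that $ps\le\log^cm$, and let $k+1=\lfloor\log m/((c+5)\log\log m)\rfloor$. For large $m$, we have $m^{1/(k+1)}\ge\log^{c+5}m\ge16k^2$. By Theorem~\ref{thm:many}, a ratio less than $2k+1$ would require $ps=\Omega(\log^{c+1}m)$.
\end{proof}

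\section{Streaming approximation}\label{sec:alg}

Let $N\ge2$ be a known upper bound on $n$ and $m$, and let $T=\lceil N^{1/k}\rceil$. We describe the algorithm for $d_F$. For $\ddF$, the only change is that subcurves begin and end at vertices. For both distances,
\begin{equation}\label{eq:concat}
d_F(\xi\circ\zeta,\,\xi'\circ\zeta')\le\max\{d_F(\xi,\xi'),\,d_F(\zeta,\zeta')\};
\end{equation}
in the continuous case, the two connecting edges are matched by linear interpolation.

\subsection{Algorithm}

A subcurve of $\sigma$ can be named in $O(1)$ words, however long it is. So we replace a block of the stream by the closest subcurve of $\sigma$, and we repeat this on groups of replacements. This is the scheme used for the edit distance in~\cite{FHRS}. Subcurves of one curve also serve as surrogates for the other in~\cite{CHZ,HO,HWZ}.

A \emph{record} is a pair $(\zeta,e)$ that stands for a block of consecutive vertices of $\tau$. The curve $\zeta$ is a single point or a subcurve of $\sigma$, and the \emph{error} $e$ bounds its distance to the block. We keep $k$ lists $L_0,\ldots,L_{k-1}$ of records. Algorithm~\ref{alg:compare} shows how they are maintained. The concatenations $\xi$ are never written out. Their vertices are computed from the records when needed.

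\begin{algorithm}[h]
\caption{{\sc Compare}}
\label{alg:compare}
{\bf Input:} A stream $\tau$, a read-only route $\sigma$, and $k$.

{\bf Output:} An estimate of $d_F(\tau,\sigma)$.
\begin{algorithmic}[1]
\State $L_0,\ldots,L_{k-1}\gets$ empty lists
\For{each vertex $v$ of the stream}
  \State append $((v),0)$ to $L_0$
  \For{$j=0,\ldots,k-2$}
    \If{$L_j$ has $T$ records}
      \State $\xi\gets$ the concatenation of the curves in $L_j$; \ $e\gets$ the largest error in $L_j$
      \State $\zeta\gets$ a subcurve of $\sigma$ that minimizes $d_F(\xi,\zeta)$\label{line:closest}
      \State append $(\zeta,\,e+d_F(\xi,\zeta))$ to $L_{j+1}$, and empty $L_j$
    \EndIf
  \EndFor
\EndFor
\State $\xi\gets$ the concatenation of the curves in $L_{k-1},\ldots,L_0$; \ $e\gets$ their largest error
\State \Return $d_F(\xi,\sigma)+e$\label{line:final}
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

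\begin{lemma}\label{lem:ratio}
Let $\delta^*=d_F(\tau,\sigma)$. {\sc Compare} returns a value in $[\delta^*,(2^k-1)\delta^*]$.
\end{lemma}
\begin{proof}
We show that a record $(\zeta,e)$ in $L_j$ that stands for a block $\beta$ satisfies $d_F(\beta,\zeta)\le e\le(2^j-1)\delta^*$. This is clear for $j=0$.

When $L_j$ is emptied, let $\beta$ be the concatenation of its blocks. By~\eqref{eq:concat}, $d_F(\beta,\xi)\le e\le(2^j-1)\delta^*$. An optimal matching of $\tau$ and $\sigma$ matches $\beta$ to a subcurve of $\sigma$ within distance $\delta^*$. So the curve $\zeta$ in line~\ref{line:closest} satisfies $d_F(\xi,\zeta)\le e+\delta^*$. The new error is at least $d_F(\beta,\zeta)$ by the triangle inequality, and it is at most $2e+\delta^*\le(2^{j+1}-1)\delta^*$.

At the end, $d_F(\tau,\xi)\le e\le(2^{k-1}-1)\delta^*$. Hence $\delta^*\le d_F(\xi,\sigma)+e\le\delta^*+2e\le(2^k-1)\delta^*$.
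\end{proof}

Lines~\ref{line:closest} and~\ref{line:final} must run in small space too. We use the pruned depth-first search that Chakraborty and Tewari~\cite{CTe} devised for layered planar graphs.

\begin{lemma}\label{lem:small}
Each execution of line~\ref{line:closest} or line~\ref{line:final} takes $O(kT)$ words and $N^{O(k)}$ time.
\end{lemma}
\begin{proof}
Let $\xi=(a_1,\ldots,a_l)$, so $l\le N^2$. We may assume that $l\ge2$ by repeating a vertex. As in~\cite{AG}, the optimal distance in either line is a \emph{critical value}. This is the distance from a vertex of one curve to a vertex or an edge of the other, or the distance from two vertices of one curve to the point where their bisector crosses an edge of the other. Indeed, these are the only radii at which the intersections of the edges with the balls around the vertices appear, or their endpoints change order. The $N^{O(1)}$ critical values can be enumerated in $O(1)$ words. It thus suffices to test a fixed radius $r$.

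Let $K$ be the set of positions on $\sigma$ that are vertices, or endpoints of the intersection of an edge with the ball of radius $r$ around some $a_i$. For $\ddF$, let $K$ be the set of vertices. We can enumerate $K$ in increasing order with $O(1)$ words and $N^{O(1)}$ time. For $i<j$ and positions $x\le y$, write $(i,x)\to(j,y)$ if $(a_i,\ldots,a_j)$ is within distance $r$ of $\sigma[x,y]$. We need two facts.

First, positions in $K$ suffice. Suppose that $(i,y_i)\to(i+1,y_{i+1})$ for all $i$ in some range, and let $x_i$ be the last position in $K$ that is at most $y_i$. By convexity, $x_i$ is within distance $r$ of $a_i$. Every interior vertex of $\sigma[x_i,x_{i+1}]$ is an interior vertex of $\sigma[y_i,y_{i+1}]$, so it can keep its partner on $a_ia_{i+1}$. Linear interpolation gives $(i,x_i)\to(i+1,x_{i+1})$.

Second, suppose that $x'\le x$ and $y\le y'$, and that $(i,x')\to(j,y')$ and $(i,x)\to(j,y)$. The two matchings are monotone paths in the parameter rectangle that must meet. Following the first and then the second gives $(i,x')\to(j,y)$.

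We decide whether $(i,x_0)\to(j,y_0)$ for $x_0,y_0\in K$ as follows. If $j=i+1$, one greedy scan of $\sigma[x_0,y_0]$ does it in $O(1)$ words. Otherwise, cut $[i,j]$ evenly at $i=i_0<\cdots<i_q=j$, where $q=\min\{T,j-i\}$. Form a graph with $q+1$ layers, each a copy of $K$. There is an edge from $x$ in layer $h$ to $y$ in layer $h+1$ if $(i_h,x)\to(i_{h+1},y)$, which is tested recursively. By the first fact, we only need to know whether $y_0$ in layer $q$ is reachable from $x_0$ in layer $0$. Run a depth-first search that tries successors in increasing order. For each layer, it stores only the largest position visited so far, and it never enters a position that is not larger.

This search visits every reachable position. To see this, suppose that $y$ in layer $h+1$ has an edge from a visited position, and let $x$ be the first visited position with an edge to $y$. If $y$ is skipped when it is tried from $x$, then some $y'\ge y$ was entered from a position $x'$ visited before $x$, and so $x'<x$. By the second fact, $x'$ has an edge to $y$, contrary to the choice of $x$.

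Each call uses $O(T)$ words and makes at most $T|K|^2=N^{O(1)}$ recursive calls. The depth of the recursion is at most $\lceil\log_TN^2\rceil\le2k$. For line~\ref{line:closest}, we test $(1,x_0)\to(l,y_0)$ for all $x_0\le y_0$ in $K$. For line~\ref{line:final}, we test it for the two ends of $\sigma$.
\end{proof}

\begin{theorem}\label{thm:alg}
Let $\sigma$ be a route and $\tau$ a stream in $\real^d$, each with at most $N$ vertices. For every $k\ge1$, {\sc Compare} approximates $d_F(\tau,\sigma)$, or $\ddF(\tau,\sigma)$, with ratio $2^k-1$ in one pass. It is deterministic, uses $O(kN^{1/k})$ words, and takes $N^{O(k)}$ time.
\end{theorem}
\begin{proof}
A record in $L_{k-1}$ stands for $T^{k-1}$ vertices, so this list has at most $N/T^{k-1}\le T$ records. The other lists also have at most $T$ records. The rest follows from Lemmas~\ref{lem:ratio} and~\ref{lem:small}.
\end{proof}

On the line, a critical value is the difference of two coordinates or half of it. If the input coordinates are $O(\log N)$-bit integers, all stored numbers are therefore multiples of $2^{-k}$, and a word has $O(k+\log N)$ bits. Theorems~\ref{thm:one} and~\ref{thm:alg} then give the bounds on $\gamma(\alpha)$ stated in the introduction.

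The stream may be much longer than the route. In that case we can simplify it first.

\begin{corollary}\label{cor:long}
Given $\delta>0$ and $k\ge1$, one can distinguish $d_F(\tau,\sigma)\le\delta$ from $d_F(\tau,\sigma)>3\cdot2^k\delta$ deterministically in one pass with $O(km^{1/k})$ words, for streams of any length.
\end{corollary}
\begin{proof}
We may assume that $m,d\ge2$. With $\eps=1/2$, the $\delta$-simplification algorithm of~\cite{CHJ} uses $O(1)$ words and outputs, in order, the vertices of a curve $\tau'$ with $d_F(\tau,\tau')\le3\delta/2$. If some curve with $m$ vertices is within distance $\delta$ of $\tau$, then $|\tau'|\le2m-2$. Feed $\tau'$ to {\sc Compare} with $N=2m$. Reject if $\tau'$ exceeds $2m$ vertices or if the estimate exceeds $\frac52(2^k-1)\delta$. Neither happens when $d_F(\tau,\sigma)\le\delta$. If we do not reject, then $d_F(\tau,\sigma)\le\frac52(2^k-1)\delta+\frac32\delta\le3\cdot2^k\delta$.
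\end{proof}

\section{Conclusion}

Polynomial working storage is necessary and sufficient for a constant approximation of the Fr\'echet distance between a stream and a known route. In this sense, checking a given simplification of a stream is much harder than producing one. Two questions remain. For $m^{1/k}$ storage, up to logarithmic factors, we show that the best ratio lies between $2k-1$ and $2^k-1$, and these bounds differ when $k\ge3$. Is a ratio polynomial in $k$ possible? Also, our algorithm saves storage at a high cost in time. Can a constant ratio be achieved with both $m^\eps$ storage and $m^\eps$ time per vertex, after polynomial preprocessing of the route?

\end{document}
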